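\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\WFR}{\operatorname{WFR}}
\newcommand{\UOT}{\operatorname{UOT}}
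\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title[Elastic Metrics and Unbalanced Optimal Transport]{Local Shape Distances, Elastic Metrics and Unbalanced Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The square root normal field (SRNF) shape distance between two surfaces is known to equal the Wasserstein-Fisher-Rao (WFR) distance between their area measures. We extend this identity in two ways. First, every invariant distance that is the $L^2$ integral of a pointwise distance between jets, of any finite order, induces an unbalanced transport distance on shape space. Second, for surfaces with boundary the same is true for the \emph{geodesic} distance of every local invariant Riemannian metric of first order, even if paths must stay embedded. In particular, the geodesic distance of the $H^1$ metric is a WFR distance between oriented varifolds, and the completed shape space consists of all finite oriented varifolds. Both results hold in every dimension $m\ge2$ and every positive codimension. The first fails for curves, and the second fails for closed surfaces.
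\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article concerns the link between elastic shape analysis and unbalanced optimal transport that was found by Bauer, Hartman and Klassen~\cite{BHK}. We have two main results. The first shows that their theorem on the square root normal field is a special case of a formula valid for all local invariant distances. The second uses this formula to compute the geodesic distance of elastic Riemannian metrics between surfaces with boundary. We begin with a review of earlier work.

\subsection*{Background:}
In elastic shape analysis a surface is an immersion $f:M\to\R^3$ modulo reparametrization, and surfaces are compared by means of an invariant Riemannian metric. The $L^2$ metric cannot be used, because its geodesic distance vanishes~\cite{MM}, while the $H^1$ metric separates embedded shapes~\cite{BHM}. The standard first order metrics are the \emph{elastic metrics}~\cite{JKKS,SBPLK,HSKCB}. To write them down, regard the derivative of a deformation field $h$ as a linear map from the tangent plane to the ambient space, and split it into a tangential part $E$ and a normal part $N$. Let $E^\circ$ and $E^-$ be the trace-free symmetric part and the skew part of $E$. Then
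\begin{equation}\label{eq:elastic}
G^w_f(h,h)=\int_M\Big(w_0|h|^2+w_1|E^\circ|^2+w_2(\tr E)^2+w_3|N|^2+w_4|E^-|^2\Big)\vol_f .
\end{equation}
The weights $w_i\geq0$ penalize displacement, shear, change of area, bending and in-plane rotation. In practice the geodesic distance of $G^w$ is computed by numerical minimization over paths and reparametrizations.

A cheaper alternative is to compare the derivatives of two immersions point by point and to integrate. The best known distance of this kind is the $L^2$ distance between square root normal fields~\cite{JKKS}, whose infinitesimal form is~\eqref{eq:elastic} with $w=(0,0,\frac14,1,0)$. It is degenerate~\cite{KM}, and richer pointwise comparisons that also see the shear have been proposed~\cite{BKPS,SBKG}.

The Wasserstein-Fisher-Rao distance compares measures of different total mass~\cite{CPSV1,KMV,LMS}. The main theorem of~\cite{BHK} states that the SRNF shape distance between two piecewise linear surfaces is the WFR distance between their area measures on $S^2$. Hartman, Bauer and Klassen~\cite{HBK} extended this to Lipschitz surfaces, and to fields with values in the cone over a compact Riemannian manifold. Cristinelli and Iglesias~\cite{CI} proved an analogue for convex plane loops. These theorems concern fields on which a reparametrization acts only through composition and its Jacobian determinant, and the theorems for surfaces do not produce paths of surfaces. Indeed, the difficulty of lifting WFR geodesics to surfaces is pointed out in~\cite[Section 3.3]{BHK}, where it is suggested that further terms be added to the metric to remove its degeneracy.

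\subsection*{Contributions:}
We work with immersions of a compact $m$-manifold in $\R^n$, where $2\le m<n$. Section~\ref{sec:uot} collects what we need about unbalanced transport. In Section~\ref{sec:local} we consider an arbitrary invariant distance that is the $L^2$ integral of a continuous pseudometric on $k$-jets. Theorem~\ref{thm:local} identifies the induced shape distance with an unbalanced transport distance between the distributions of the unparametrized jets. No growth or convexity condition is assumed. The SRNF theorems of~\cite{BHK,HBK} are special cases. It also follows that no such distance built from first derivatives alone can separate two surfaces that the SRNF does not separate, see Corollary~\ref{cor:nogo}.

In Section~\ref{sec:geo} we turn to geodesic distances. Theorem~\ref{thm:geo} shows that, if $\partial M\neq\emptyset$, the geodesic shape distance of every first order metric is given by the same formula, both for immersions and for embeddings. For the metrics~\eqref{eq:elastic} on surfaces in $\R^3$, with $w_2>0$, it reads
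\[
\dist_{\cS}([f_0],[f_1])=2\sqrt{w_2}\;\WFR_\varrho(\mu_{f_0},\mu_{f_1}),\qquad
\varrho^2=\frac{w_0|y-y'|^2+w_3\,\angle(u,u')^2}{4w_2},
\]
whenever $f_0$ and $f_1$ can be joined by a path. Here $\mu_f$ is the oriented varifold of $f$, that is, the joint distribution of position $y$ and unit normal $u$. The weights $w_1$ and $w_4$ do not appear. Thus, however much shear and rotation penalty one adds to the SRNF metric, the geodesic distance is exactly the SRNF shape distance. For $w_0,w_3>0$ the formula gives a true metric on embedded shapes. We use it to determine the metric completion and to show that minimizing paths must be conformal, see Corollaries~\ref{cor:completion} and~\ref{cor:conformal}.

Finally, Theorem~\ref{thm:closed} shows that the boundary is needed: for every closed $M$ the geodesic formula fails, even up to a constant factor, as soon as $w_1,\dots,w_4>0$.

\section{Unbalanced optimal transport with a conic cost}\label{sec:uot}
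This section fixes our notation for transport distances. We use the conic formulation of~\cite[Section 7]{LMS}. General homogeneous costs are studied in~\cite{CPSV2,SS}, and nothing in this section is new.

\subsection{Conic transport distances}
Let $X$ be a manifold and $\Mp(X)$ the set of finite Borel measures on $X$. We think of a point $z=(p,\alpha)$ of $\cC(X)=X\times[0,\infty)$ as a mass $\alpha$ located at $p$, and write $\lambda z=(p,\lambda\alpha)$.

\begin{definition}[Conic costs and plans]
A \emph{conic cost} is a continuous pseudometric $c$ on $\cC(X)$ with $c(\lambda z,\lambda z')^2=\lambda\, c(z,z')^2$ for all $\lambda\ge0$. A \emph{plan} from $\mu_0$ to $\mu_1$ is a finite Borel measure $\pi$ on $\cC(X)^2$ with $(p_i)_\#(\alpha_i\pi)=\mu_i$ for $i=0,1$. We set
\[
\UOT_c(\mu_0,\mu_1)^2=\inf_\pi\int c(z_0,z_1)^2\,d\pi(z_0,z_1).
\]
\end{definition}

Taking $\lambda=0$ shows that $c$ does not depend on the location of a point of mass zero.

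\begin{lemma}\label{lem:uot}
Let $c$ be a conic cost.
\begin{enumerate}[(a)]
\item $\UOT_c$ satisfies the triangle inequality.
\item If $c$ is the pullback of a conic cost $c'$ by a continuous map $\theta:X\to X'$, then $\UOT_c(\mu_0,\mu_1)=\UOT_{c'}(\theta_\#\mu_0,\theta_\#\mu_1)$.
\item If $\mu_0,\mu_1$ are nonzero and finitely supported, then every plan of finite cost can be replaced by a plan $\sum_l\delta_{(z_0^l,z_1^l)}$ with the same cost, where the sum is finite and $p_i^l\in\operatorname{supp}\mu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi$ be a plan from $\mu_0$ to $\mu_1$, and $\pi'$ a plan from $\mu_1$ to $\mu_2$. If $\lambda$ is a positive integrable function, the image of $\lambda\pi$ under $(z_0,z_1)\mapsto(z_0/\lambda,z_1/\lambda)$ is again a plan from $\mu_0$ to $\mu_1$, with the same cost. We may therefore assume that $\alpha_1\in\{0,1\}$ for both plans. Their parts on $\{\alpha_1=1\}$ have the same $z_1$-marginal and can be glued. We extend their parts on $\{\alpha_1=0\}$ by $z_2=z_1$ and $z_0=z_1$, respectively. Minkowski's inequality for the resulting measure on $\cC(X)^3$ gives the claim.

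(b) Plans can be pushed forward by $\theta$, and they can be lifted by disintegrating $\mu_0$ and $\mu_1$ with respect to $\theta$. Neither operation changes the cost.

(c) After relocating points of mass zero, $p_i\in\operatorname{supp}\mu_i$ almost everywhere. The marginals and the cost are then given by the integrals of finitely many integrable functions. By the Richter--Tchakaloff theorem~\cite{BT}, these integrals are reproduced by a positive measure supported on finitely many points of any given set of full measure. Homogeneity lets us absorb the weights into the masses.
\end{proof}

\subsection{The Wasserstein-Fisher-Rao distance}
For a continuous pseudometric $\varrho$ on $X$ we write $\WFR_\varrho=\UOT_c$, where
\begin{equation}\label{eq:cone}
c(z,z')^2=\alpha+\alpha'-2\sqrt{\alpha\alpha'}\,\cos\big(\min\{\varrho(p,p'),\pi\}\big).
\end{equation}
This agrees with the definition by semi-couplings~\cite{CPSV2,LMS}. For the unit sphere $S^2$ it is the distance $\WFR$ of~\cite{BHK}.

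\begin{theorem}[{\cite[Section 7]{LMS}}]\label{thm:LMS}
If $(X,\varrho)$ is a complete separable metric space, then $\WFR_\varrho$ is a complete metric on $\Mp(X)$, and it induces the narrow topology.
\end{theorem}

\section{Local shape distances as unbalanced transport problems}\label{sec:local}
We now define local distances, associate a conic cost with each of them, and prove our first main result.

\subsection{Shape spaces and jet measures}
From here on $M$ is a smooth, compact, connected, oriented $m$-manifold, possibly with boundary, and $2\le m<n$. All charts are oriented, and a \emph{disc} is a smoothly embedded closed $m$-ball. Let $\Gamma(M)$ be the group of smooth orientation preserving diffeomorphisms. Let $\Gamma_0(M)$ consist of those that are joined to the identity by an isotopy with compact support in the interior. As in~\cite{BHK}, a \emph{Lipschitz immersion} is a Lipschitz map whose differential is injective almost everywhere.

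Fix $k\geq1$. Let $J$ be the manifold of $k$-jets at $0$ of immersions $\R^m\to\R^n$, where the value at $0$ is part of the jet. The group $\cG$ of $k$-jets of orientation preserving local diffeomorphisms of $(\R^m,0)$ acts on $J$ from the right. We write $\det g$ for the Jacobian of $g\in\cG$ at $0$. If $j\in J$ has linear part $A$, its area factor is $a(j)=\sqrt{\det A^TA}$, so that $a(jg)=a(j)\det g$.

The quotient $X=J/\cG$ is the manifold of $k$-jets of oriented $m$-dimensional submanifolds of $\R^n$. The \emph{jet measure} of an immersion $f$ is
\[
\mu_f=[j^kf]_\#\vol_f\in\Mp(X).
\]
It is unchanged by reparametrization. For $k=1$ we have $X=\R^n\times\Gr$, where $\Gr$ is the Grassmannian of oriented $m$-planes, and $\mu_f$ is the oriented varifold of $f$. Its projection $\nu_f$ to $\Gr$ is the \emph{area measure}. For surfaces in $\R^3$ we identify $\Gr$ with $S^2$.

\subsection{Local distances and their conic costs}

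\begin{definition}[Local distances]
A \emph{local distance of order $k$} is a continuous pseudometric $d$ on $J$ such that
\begin{equation}\label{eq:equiv}
d(jg,j'g)^2=\det g\cdot d(j,j')^2\qquad\text{for all }g\in\cG .
\end{equation}
The associated pseudometrics on immersions and on shapes are
\[
D(f_0,f_1)^2=\int_M d(j^kf_0,j^kf_1)^2\,dx,\qquad
D_\cS([f_0],[f_1])=\inf_{\gamma\in\Gamma(M)}D(f_0,f_1\circ\gamma).
\]
\end{definition}

The integrand is evaluated in charts. Condition~\eqref{eq:equiv} says precisely that it is a density that does not depend on the chart.

\begin{example}\label{ex:local}
For $m=2$, $n=3$ and $k=1$, let $q(j)$ be $\sqrt{a(j)}$ times the unit normal of $j$. Then $d(j,j')=|q(j)-q(j')|$ gives the SRNF distance. Other examples are the pointwise distance between full rank one-forms arising from~\cite{BKPS}, and the combination of the SRNF with the pointwise Ebin distance between the induced metrics, as in~\cite{SBKG}. Terms that compare curvatures give examples of higher order.
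\end{example}

Let $\hat J$ be the completion of the metric space associated with $(J,d)$. Each $g\in\cG$ acts on $\hat J$ as a similarity with ratio $\sqrt{\det g}$. The next lemma is the reason why no growth condition on $d$ is needed.

\begin{lemma}\label{lem:vertex}
There is a unique point $o\in\hat J$ that is fixed by $\cG$.
\end{lemma}

\begin{proof}
The dilation $\frac12\id$ acts as a contraction, so it has a unique fixed point $o$. Every linear $g\in\cG$ commutes with $\frac12\id$ and hence fixes $o$.

Next consider $g(x)=x+\xi(x)^l\,v$, where $2\le l\le k$, $\xi$ is a linear form and $\xi(v)\ne0$. Let $L$ be the linear map that fixes $v$ and equals $\frac12\id$ on $\ker\xi$. Since $\xi\circ L=\xi$, the maps $L$ and $g$ commute. Moreover $\det L=2^{1-m}<1$, so $o$ is the only fixed point of $L$. Hence $g$ fixes $o$.

The powers $\xi^l$ span the homogeneous polynomials of degree $l$. Thus every homogeneous polynomial map of degree $l$ is a sum of maps $\xi^l v$ with $\xi(v)\neq0$. Composing jets that agree with the identity to order $l-1$ adds their terms of degree $l$. Removing the terms of degree $2,\dots,k$ one after another, we see that the jets considered so far generate $\cG$.
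\end{proof}

Write $|j|=d(j,o)$. By the lemma, $|j|^2/a(j)$ is $\cG$-invariant. Therefore
\begin{equation}\label{eq:growth}
d(j,j')\le|j|+|j'|,\qquad |j|^2=a(j)\,\omega([j]),
\end{equation}
for a continuous function $\omega$ on $X$.

For $z=(p,\alpha)\in\cC(X)$ let $O_z=\{j:[j]=p,\ a(j)=\alpha\}$ if $\alpha>0$, and let $O_z=\{o\}$ if $\alpha=0$. Define
\[
c_d(z,z')=\inf\{d(j,j'):j\in O_z,\ j'\in O_{z'}\}.
\]
This is a conic cost. Indeed, the sets $O_z$ are orbits of the subgroup $\{\det g=1\}$, which acts by isometries, so $c_d$ is a pseudometric. It is homogeneous because $\lambda^{1/m}\id$ maps $O_z$ onto $O_{\lambda z}$ for $\lambda>0$. Finally, by writing submanifolds as graphs and rescaling, one can locally choose a point of $O_z$ that depends continuously on $z$. By~\eqref{eq:growth} this includes $\alpha=0$, so $c_d$ is continuous.

\subsection{The shape distance as a transport distance}

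\begin{theorem}\label{thm:local}
Let $d$ be a local distance of order $k$. Let $f_0,f_1:M\to\R^n$ be $C^k$ immersions or, if $k=1$, Lipschitz immersions. Then
\[
D_\cS([f_0],[f_1])=\UOT_{c_d}(\mu_{f_0},\mu_{f_1}).
\]
The infimum on the left is unchanged if $\Gamma(M)$ is replaced by $\Gamma_0(M)$ or, if $k=1$, by the group of orientation preserving bi-Lipschitz homeomorphisms.
\end{theorem}

\begin{remark}
For the SRNF, $c_d$ is the cost~\eqref{eq:cone} of $S^2$. By Lemma~\ref{lem:uot}(b) we recover the identity of~\cite{BHK,HBK}. Conversely, every conic cost on $\cC(X)$ is of the form $c_d$, as one sees by pulling it back to $J$. So local shape distances and conic transport distances between jet measures are the same thing.

The strategy of matching many small pieces and extending arbitrarily comes from~\cite{BHK}. Here the reparametrization must also have a nearly prescribed $k$-jet on each piece, in the spirit of the Lusin type theorems of~\cite{Alb,GGH}. Its derivatives between the pieces are uncontrolled, and~\eqref{eq:growth} makes them harmless.
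\end{remark}

The proof uses the disc theorem in the following form. An orientation preserving embedding of a finite disjoint union of discs in the interior of $M$ into the interior of $M$ extends to an element of $\Gamma_0(M)$. See~\cite[Chapter 8, \S3]{Hir2}. The case of several discs follows from that of one by induction, since removing discs does not disconnect a manifold of dimension at least two.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We write $\UOT=\UOT_{c_d}$.

\smallskip\noindent\textbf{Step 1 (Sections and the lower bound).}
By a \emph{section} we mean a measurable field $s$ on $M$ that takes values in $J\sqcup\{o\}$ in each chart, transforms like a jet, and satisfies $\int_M(|s|^2+a(s))\,dx<\infty$. Here $a(o)=0$. The jets $j^kf_i$ are sections by~\eqref{eq:growth}, because $[j^kf_i]$ stays in a compact subset of $X$. The definitions of $D$ and of the jet measure extend to sections. So does the action of $\Gamma(M)$, by
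\[
(s*\gamma)(x)=s(\gamma(x))\,g_x,\qquad g_x=\text{the $k$-jet of }\xi\mapsto\gamma(x+\xi)-\gamma(x).
\]
This action preserves $D$ and $\mu_s$.

Partition $M$ into finitely many Borel sets, each bounded in some chart. The image of Lebesgue measure under $x\mapsto\big(([s_0],a(s_0)),([s_1],a(s_1))\big)$ is a plan, where $[o]$ is any fixed point of $X$. Hence
\begin{equation}\label{eq:lower}
\UOT(\mu_{s_0},\mu_{s_1})\le D(s_0,s_1).
\end{equation}
All three groups in the theorem preserve jet measures, so this gives the inequality $\geq$ for each of them. It remains to show that
\begin{equation}\label{eq:upper}
\inf_{\gamma\in\Gamma_0(M)}D(s_0,s_1*\gamma)\le\UOT(\mu_{s_0},\mu_{s_1}).
\end{equation}

\smallskip\noindent\textbf{Step 2 (Reduction to finitely many boxes).}
Both sides of~\eqref{eq:upper} are $1$-Lipschitz in each argument with respect to $D$. For the right side this follows from~\eqref{eq:lower} and Lemma~\ref{lem:uot}(a). By the density of step functions, we may thus assume the following: each $s_i$ has a constant value in $J$ on each member of a nonempty finite family of disjoint open coordinate boxes in the interior of $M$, and equals $o$ elsewhere.

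Fix $T>\UOT(\mu_{s_0},\mu_{s_1})^2$ and take a plan $\sum_l\delta_{(z_0^l,z_1^l)}$ of cost less than $T$, as in Lemma~\ref{lem:uot}(c). If several boxes define the same point of $X$, split the corresponding atoms in proportion to the masses of these boxes. Now each atom belongs to one box of $s_0$ and one box of $s_1$, and the mass $\int a(s_i)\,dx$ of each box is the sum of the masses $\alpha_i^l$ that belong to it. Since $c_d$ is continuous, a small redistribution within the boxes makes all $\alpha_i^l$ positive and keeps the cost below $T$. Slice the boxes according to these masses.

We obtain disjoint boxes $U_l$ on which $s_0$ has a constant value $j_l$, and disjoint boxes $V_l$ on which $s_1$ has a constant value $j'_l$, with
\[
z_0^l=\big([j_l],a(j_l)|U_l|\big),\qquad z_1^l=\big([j'_l],a(j'_l)|V_l|\big).
\]
Here $|\cdot|$ denotes Lebesgue measure in the chart of the box. By the definition and homogeneity of $c_d$ there are $g_l\in\cG$ such that
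\begin{equation}\label{eq:gl}
\det g_l=\frac{|V_l|}{|U_l|},\qquad\sum_l|U_l|\,d(j_l,j'_lg_l)^2<T .
\end{equation}

\smallskip\noindent\textbf{Step 3 (The reparametrization).}
Regard $g_l$ as a polynomial map, with linear part $L_l$. Let $Q=(-\frac12,\frac12)^m$ and $\eta>0$, and choose a disc $K\subset Q$ with $|K|>1-\eta$. As $r\to0$, the box $U_l$ contains $(1+o(1))|U_l|r^{-m}$ disjoint translates of $rQ$. By~\eqref{eq:gl}, the box $V_l$ contains $(1+o(1))|U_l|r^{-m}$ disjoint translates of $rL_lQ$. Discard $o(r^{-m})$ of these sets and pair the remaining ones.

For a pair with centers $x$ and $y$ define
\[
\gamma(x+\xi)=y+g_l(\xi),\qquad\xi\in rK.
\]
We have $g_l(r\,\cdot)/r\to L_l$ in $C^1(\overline Q)$. So for small $r$ this is an orientation preserving embedding of $x+rK$ in $y+rL_lQ$. By the disc theorem, all these maps together extend to some $\gamma\in\Gamma_0(M)$.

On the discs in $U_l$, the section $s_1*\gamma$ converges uniformly to $j_l'g_l$ as $r\to0$. By~\eqref{eq:gl}, the discs contribute less than $T$ to $D(s_0,s_1*\gamma)^2$ for small $r$. Let $R$ be their complement. By~\eqref{eq:growth} and a change of variables, $R$ contributes at most
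\[
2\int_R|s_0|^2\,dx+2\int_{\gamma(R)}|s_1|^2\,dx\le 2(\eta+o(1))\int_M\big(|s_0|^2+|s_1|^2\big)\,dx .
\]
Letting $r\to0$, then $\eta\to0$, and then $T\downarrow\UOT(\mu_{s_0},\mu_{s_1})^2$ proves~\eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:nogo}
Let $d$ be a local distance of order one that depends only on the linear parts of the jets. Then $D_\cS([f_0],[f_1])$ depends only on the area measures $\nu_{f_0}$ and $\nu_{f_1}$. For surfaces in $\R^3$, it vanishes whenever the SRNF shape distance does.
\end{corollary}

\begin{proof}
The cost $c_d$ is a pullback from $\cC(\Gr)$, so Lemma~\ref{lem:uot}(b) applies. The SRNF shape distance vanishes only if the area measures agree.
\end{proof}

Every smooth immersed sphere in $\R^3$ is at SRNF distance zero from a convex surface~\cite{HBK}. The same is therefore true for all the first order distances of Example~\ref{ex:local}.

\begin{remark}
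As is known for the square root velocity distance~\cite{CI}, the assumption $m\geq2$ cannot be dropped. The polygonal arcs with successive edges $e_1,e_2$ and $e_2,e_1$ have the same length measure. An increasing reparametrization can make at most one pair of parallel edges overlap, so their squared distance is at least $2$.
\end{remark}

\section{The geodesic distance as an unbalanced transport problem}\label{sec:geo}
A local distance lets every tangent plane move on its own, whereas along a path of immersions the tangent planes must fit together at all times. In this section we show that this constraint costs nothing if $M$ has a boundary. We then evaluate the result for the elastic metrics and discuss closed surfaces.

\subsection{First order metrics}
From now on $k=1$. Thus $J$ consists of the pairs $(y,A)$ with $y\in\R^n$ and $A\in\R^{n\times m}$ injective, and $\cG=\operatorname{GL}^+(m)$.

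\begin{definition}[First order metrics]
A \emph{first order metric} is a continuous field $\fg$ of positive semidefinite quadratic forms on $J$ with $\fg_{(y,Ag)}(v,Bg)=\det g\cdot\fg_{(y,A)}(v,B)$ for all $g\in\cG$. It defines the invariant metric
\[
G_f(h,h)=\int_M\fg_{j^1f}(j^1h)\,dx .
\]
\end{definition}

The manifold $J$ is connected, and the length pseudometric $d$ of $\fg$ is a local distance. We keep the notation $D$ and $c_d$ from Section~\ref{sec:local}.

Let $\cE(M)$ denote either the space $\Imm(M,\R^n)$ of smooth immersions or the space $\Emb(M,\R^n)$ of smooth embeddings. No condition is imposed at the boundary. A \emph{path} is a smooth map $F:[0,1]\times M\to\R^n$ with all $F_t\in\cE(M)$. Concatenations become smooth after a change of time. We put
\[
\Len(F)=\int_0^1G_{F_t}(\dot F_t,\dot F_t)^{1/2}dt,\qquad
\dist_\cS([f_0],[f_1])=\inf_{\gamma\in\Gamma(M)}\dist(f_0,f_1\circ\gamma),
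\]
where $\dist$ is the infimum of the lengths of paths in $\cE(M)$ with given endpoints.

\begin{theorem}\label{thm:geo}
Assume that $\partial M\ne\emptyset$, and let $\fg$ be a first order metric. If $f_0$ and $f_1$ lie in the same path component of $\cE(M)$, then
\[
\dist_\cS([f_0],[f_1])=\UOT_{c_d}(\mu_{f_0},\mu_{f_1}).
\]
\end{theorem}

\begin{remark}
The nearest earlier result of this type that we know is due to Liu, Pego and Slep\v cev~\cite{LPS}. They showed that the kinetic energy distance between incompressible solid shapes relaxes to the Wasserstein distance, because shapes can break into droplets. For solid shapes with a first order metric and a perimeter regularization, see~\cite{WBRS}. Our surfaces have to remain smooth and connected. We retract their boundary until little more than a collection of small discs is left, move these discs independently, and let the surface grow back.
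\end{remark}

\subsection{The distance between parametrized surfaces}
Let $F$ be a path from $f_0$ to $f_1$. In a chart, let $\ell_F(x)$ be the infimum of the $\fg$-lengths of the smooth curves in $J$ that are homotopic, with fixed endpoints, to $t\mapsto j^1F_t(x)$. Moving the endpoints along $j^1f_0$ and $j^1f_1$ shows that $\ell_F$ is continuous, and $\ell_F^2\,dx$ is a density on $M$. Minkowski's integral inequality gives, for every $M$,
\begin{equation}\label{eq:mink}
D(f_0,f_1)\le\|\ell_F\|_{L^2}\le\Len(F).
\end{equation}
Most of the work lies in the following converse.

\begin{proposition}\label{prop:param}
If $\partial M\neq\emptyset$, then $\dist(f_0,f_1)=\inf_F\|\ell_F\|_{L^2}$, where $F$ ranges over the paths from $f_0$ to $f_1$.
\end{proposition}

We first recall the topology that we need. Let $M'$ be a compact $m$-manifold and $K$ a finite disjoint union of discs in its interior. Since $m<n$, the restriction map $\cE(M')\to\cE(K)$ is a Serre fibration. This is the theorem of Smale and Hirsch for immersions~\cite{Sma,Hir1}, and of Palais for embeddings~\cite{Pal}. We use it together with the following two facts.
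\begin{enumerate}[(T1)]
\item Let $F$ be a path in $\cE(M')$, and let $P$ be a path in $\cE(K)$ that is homotopic to $F|_K$ with fixed endpoints. Then $P=H|_K$ for a path $H$ with the same endpoints as $F$.
\item The space $\cE(K)$ is path connected. Two paths in it with the same endpoints are homotopic if, at the center of each disc, their differentials are homotopic as curves of injective matrices. All homotopies fix the endpoints.
\end{enumerate}
In (T1), homotopy lifting gives an $H$ that is continuous in time. To make it smooth, subtract a smooth extension of $P$ with the right endpoints, and approximate the difference by a smooth family that vanishes on $K$ and at $t=0,1$. This suffices because $\cE(M')$ is open. For (T2), shrink the discs and linearize. This reduces the claim to the space of $1$-jets at the centers. Their values form either a vector space or the configuration space of distinct ordered points in $\R^n$, and both are connected and simply connected because $n\geq3$.

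The first lemma moves most of the surface at nearly the pointwise cost. Volumes $|\cdot|$ of subsets of $M$ refer to a fixed auxiliary Riemannian metric.

\begin{lemma}\label{lem:discs}
Let $F$ be a path from $f_0$ to $f_1$, and let $\epsilon>0$. There are a finite disjoint union $K$ of discs in the interior of $M$ and a path $P$ in $\cE(K)$, homotopic to $F|_K$ with fixed endpoints, such that
\[
|M\setminus K|<\epsilon,\qquad\Len(P)<\|\ell_F\|_{L^2}+\epsilon .
\]
\end{lemma}

\begin{proof}
Fix finitely many disjoint closed coordinate boxes in the interior whose complement has volume less than $\epsilon/3$. We work in their coordinates. Let $\delta>0$ be small. Inside the boxes choose finitely many disjoint closed balls $B_i$, with centers $x_i$ and radii at most $\delta$, whose complement in $M$ has volume less than $2\epsilon/3$.

\smallskip\noindent\textbf{Step 1 (Motions near the centers).}
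Choose a smooth curve $(y^i_t,A^i_t)$ in $J$ that is homotopic to $j^1F_t(x_i)$ with fixed endpoints and has energy $\int_0^1\fg(\dot y_t^i,\dot A_t^i)\,dt<\ell_F(x_i)^2+\delta$. In the embedded case the points $y^i_t$ are distinct for $t=0$ and for $t=1$. After a $C^1$-small perturbation they are then distinct for each $t$. Let $R_0^i,R_1^i$ be the first order Taylor remainders of $f_0,f_1$ at $x_i$, and define on $B_i$
\[
P^i_t(x)=y^i_t+A^i_t(x-x_i)+(1-t)R_0^i(x)+tR_1^i(x).
\]
Then $P_0^i=f_0$, $P_1^i=f_1$ and $j^1P_t^i(x_i)=(y_t^i,A_t^i)$. Let $e_t^i$ be a unit vector, smooth in $t$, that is orthogonal to the image of $A^i_t$. Put
\[
\hat P_t^i(x,z)=P_t^i(x)+z\,e_t^i,\qquad z\in\R.
\]
If the orthogonal projection of $P_t^i$ to the image of $A_t^i$ embeds a ball $B$, then $\hat P_t^i$ embeds $B\times\R$. For $t=0,1$ this holds with $B=B_i$, provided that $\delta$ is small. By compactness there is also a $\sigma>0$, smaller than all the radii, such that the balls $B_i'=\overline B(x_i,\sigma)$ have the following properties:
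\begin{itemize}
\item $\hat P_t^i$ embeds $B_i'\times\R$ for every $t$;
\item the curve $t\mapsto j^1P_t^i(x)$ has energy less than $\ell_F(x_i)^2+\delta$ for every $x\in B_i'$;
\item in the embedded case, the sets $P_t^i(B_i')$ are pairwise disjoint for every $t$.
\end{itemize}

\smallskip\noindent\textbf{Step 2 (Stacking).}
Choose finitely many disjoint closed balls $K_{il}\subset B_i$, with centers $x_{il}$ and radii at most $\sigma$, whose union $K$ satisfies $|M\setminus K|<\epsilon$. Choose distinct small numbers $z_{il}$. On $K_{il}$ consider the map
\[
x\mapsto\hat P^i_t\big(x-\lambda(x_{il}-x_i),\ \theta z_{il}\big).
\]
Let $P$ be the family obtained when $(\theta,\lambda,t)$ runs through the polygon
\[
(0,0,0)\to(1,0,0)\to(1,1,0)\to(1,1,1)\to(1,0,1)\to(0,0,1).
\]
Thus the discs in $B_i$ are raised to different heights, stacked over $x_i$, carried along together, spread out again and lowered.

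The translated discs stay in $B_i$, and on the middle side they lie in $B_i'$. Hence each disc is always embedded. Two discs with the same index $i$ never meet, because they have different heights when $\theta=1$ and disjoint domains when $\lambda=0$. In the embedded case, discs with different indices $i$ stay a positive distance apart when all $z_{il}=0$, and hence also when the $z_{il}$ are small. So $P$ is a path in $\cE(K)$ from $f_0|_K$ to $f_1|_K$.

The differential of $P$ at $x_{il}$ follows $df_0$ along the segment from $x_{il}$ to $x_i$, then $A_t^i$, and then $df_1$ back along the segment. This curve is homotopic to $dF_t(x_{il})$. By (T2), $P$ is homotopic to $F|_K$.

\smallskip\noindent\textbf{Step 3 (Length).}
The length is continuous in the $z_{il}$, so it suffices to estimate it for $z_{il}=0$. Then the first and last sides have length zero. On the second and fourth sides the velocity and its first derivative are $O(\delta)$, with a constant that depends only on the $C^2$ norms of $f_0$ and $f_1$ on the boxes. These sides therefore have length $O(\delta)$. The squared length of the middle side is at most
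\[
\sum_i\int_{B_i}\big(\ell_F(x_i)^2+\delta\big)\,dx\le\|\ell_F\|_{L^2}^2+o(1)\qquad(\delta\to0).
\]
The lemma follows by taking $\delta$ small.
\end{proof}

We have no control over the extension of $P$ given by (T1). The second lemma will remove almost all of the uncontrolled part of the surface. It combines two devices from the geometry of diffeomorphism groups: sets of small capacity are cheap to move~\cite{JM}, and balls can be rescaled by any factor at bounded cost~\cite{BM}.

\begin{lemma}\label{lem:holes}
Let $U$ be a connected Riemannian $m$-manifold without boundary and of finite volume, where $m\geq2$. Let $O\subset U$ be nonempty and open, and let $\eta>0$. There is a smooth, compactly supported, time dependent vector field $v_t$ on $U$ whose flow $\phi_t$ satisfies
\[
|U\setminus\phi_1(O)|<\eta,\qquad\int_0^1\|v_t\|_{H^1}\,dt\le C_m|U|^{1/2}.
\]
The constant $C_m$ depends only on $m$.
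\end{lemma}

\begin{proof}
By Vitali's theorem there are finitely many disjoint closed geodesic balls $B_i$, of radii $r_i\le1$, whose complement has volume less than $\eta/2$. We take them so small that, in normal coordinates, volumes and $H^1$ norms agree with the Euclidean ones up to a factor of $2$.

\smallskip\noindent\textbf{Step 1 (Moving points of $O$ to the centers).}
Since $m\geq2$, there are smooth curves $x_i(t)$ from points of $O$ to the centers of the $B_i$ that are at distinct points at each time. Choose a smooth compactly supported field $u_t$ with $u_t(x_i(t))=\dot x_i(t)$, and set
\[
v_t(x)=\sum_i\chi\big(d_U(x,x_i(t))\big)\,u_t(x).
\]
Here $\chi$ is smooth, equals $1$ near $0$ and has small support. The curves $x_i$ are trajectories of $v_t$, and
\[
\|v_t\|_{H^1}^2\le C\int_0^\infty\big(\chi^2+(\chi')^2\big)r^{m-1}dr
\]
with $C$ independent of $\chi$. A logarithmic cutoff makes the right side arbitrarily small, again because $m\geq2$. So this step costs at most $|U|^{1/2}$. Afterwards the image of $O$ contains the concentric balls $\tau_0B_i$, for some $\tau_0\in(0,1)$.

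\smallskip\noindent\textbf{Step 2 (Inflating).}
Fix a smooth $\psi$ with support in $(-\frac12,\frac12)$ and $\psi(0)=1$. For $0<\tau<1$ define
\[
Z_\tau(x)=\psi\Big(\frac{|x|-\tau}{\tau(1-\tau)}\Big)\frac{x}{|x|}.
\]
This field is smooth and has compact support in the open unit ball. With $\tau$ as time, the curves $\tau\mapsto\tau e$ with $|e|=1$ are trajectories. The support of $Z_\tau$ has volume at most $C\tau^m(1-\tau)$, and $|Z_\tau|+|\nabla Z_\tau|\le C/(\tau(1-\tau))$. Hence
\[
\|Z_\tau\|_{H^1}^2\le\frac{C\tau^{m-2}}{1-\tau}\le\frac{C}{1-\tau}.
\]
Now run the fields $r_iZ_\tau(x/r_i)$ on all $B_i$ at once, from time $\tau_0$ to a time $\tau_1<1$. This carries $\tau_0B_i$ onto $\tau_1B_i$, at a cost of at most
\[
C\Big(\sum_ir_i^m\Big)^{1/2}\int_0^1\frac{d\tau}{\sqrt{1-\tau}}\le C'|U|^{1/2},
\]
with constants that depend only on $m$. For $\tau_1$ close to $1$, the complement of the balls $\tau_1B_i$ has volume less than $\eta$. Concatenating the two flows and changing time proves the lemma.
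\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
By~\eqref{eq:mink} it suffices to show that $\dist(f_0,f_1)\le\|\ell_F\|_{L^2}$ for each $F$. Attach an exterior collar to $M$ and extend $F$ smoothly. If the collar is thin, we obtain a compact manifold $M'$, containing $M$ in its interior, on which $F$ is a path in $\cE(M')$. Extend the auxiliary metric to $M'$.

Let $\epsilon>0$. Take $K$ and $P$ from Lemma~\ref{lem:discs}. By (T1) there is a path $H$ in $\cE(M')$ from $f_0$ to $f_1$ with $H|_K=P$. Let $W$ be the union of $M$ and an open exterior collar in $M'$ of volume less than $\epsilon$. Then $U=W\setminus K$ is connected and $|U|<2\epsilon$. The open set $O=W\setminus M$ is nonempty, because $\partial M\ne\emptyset$.

Apply Lemma~\ref{lem:holes} with some $\eta>0$, and extend $\phi_t$ by the identity. Then $\phi_t(M)\subset W$, and $\phi_1(M)\setminus K=U\setminus\phi_1(O)$ has volume less than $\eta$. We join $f_0$ to $f_1$ in $\cE(M)$ by the three paths
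\[
f_0\circ\phi_t|_M,\qquad H_t\circ\phi_1|_M,\qquad f_1\circ\phi_{1-t}|_M .
\]
By invariance, the squared speed of the first path is
\[
\int_{\phi_t(M)}\fg_{j^1f_0}\big(j^1(df_0\,v_t)\big)\,dx\le C\|v_t\|_{H^1}^2,
\]
where $C$ does not depend on $\epsilon$ or $\eta$. The third path is treated in the same way, so these two have total length at most $C'\sqrt\epsilon$. The squared speed of the second path is
\[
\int_{\phi_1(M)}\fg_{j^1H_t}(j^1\dot H_t)\,dx\le\int_K\fg_{j^1P_t}(j^1\dot P_t)\,dx+C_H\,\eta .
\]
The constant $C_H$ depends on $H$ but not on $\eta$. Altogether,
\[
\dist(f_0,f_1)\le\|\ell_F\|_{L^2}+\epsilon+\sqrt{C_H\eta}+C'\sqrt\epsilon .
\]
We first let $\eta\to0$ and then $\epsilon\to0$.
\end{proof}

To deduce the theorem, we must still remove the homotopy constraint in the definition of $\ell_F$.

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
The inequality $\geq$ follows from~\eqref{eq:mink} and Theorem~\ref{thm:local}. For the converse it suffices to prove
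\begin{equation}\label{eq:twist}
\dist_\cS([f_0],[f_1])\le D(f_0,f_1)
\end{equation}
whenever there is a path $F$ from $f_0$ to $f_1$. Indeed, we can then replace $f_1$ by $f_1\circ\gamma$ with $\gamma\in\Gamma_0(M)$, which lies in the same path component, and apply Theorem~\ref{thm:local}.

If $n\geq m+2$, then $J$ is simply connected. So $\|\ell_F\|_{L^2}=D(f_0,f_1)$, and~\eqref{eq:twist} follows from Proposition~\ref{prop:param}.

Let $n=m+1$. Then $J$ is homotopy equivalent to $\operatorname{SO}(m+1)$ and $\pi_1(J)=\mathbb Z/2$. The generator is $t\mapsto(y,A\rho_t)$, where $\rho_t$ rotates the first two coordinates of $\R^m$ by the angle $2\pi t$. Thus $d$ is the smaller of the two infima of length that belong to the two homotopy classes. Let $\beta(j)$ be the infimum of the lengths of noncontractible loops at $j$. Like $\ell_F^2\,dx$, the density $\beta(j^1f_0)^2dx$ is continuous.

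Let $\Omega$ be the open set of interior points at which $\ell_F>d(j^1f_0,j^1f_1)$. Choose finitely many disjoint closed coordinate balls $B_i\subset\Omega$ with centers $x_i$, and smaller concentric balls $B_i'$, such that $R=\Omega\setminus\bigcup_iB_i'$ has small volume. Define an isotopy of $M$ by
\[
\gamma_t(x_i+\xi)=x_i+\rho_{t\chi_i(|\xi|)}\,\xi\quad\text{on }B_i,
\]
and by the identity elsewhere. Here the radial cutoff $\chi_i$ equals $1$ near $B_i'$ and $0$ near $\partial B_i$. Let $F'$ be $F$ followed by $f_1\circ\gamma_t$.

Outside $R$, the map $\gamma_1$ has the same $1$-jet as the identity. The homotopy class of the curve of jets has been switched on each $B_i'$ and is unchanged outside $\Omega$. Hence $\ell_{F'}=d(j^1f_0,j^1f_1)$ at all interior points outside $R$. On $R$, inserting a loop if necessary and using~\eqref{eq:growth} gives
\[
\ell_{F'}\le\beta(j^1f_0)+|j^1f_0|+|j^1(f_1\circ\gamma_1)| .
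\]
Since $\gamma_1(R)=R$, Proposition~\ref{prop:param} yields
\[
\dist(f_0,f_1\circ\gamma_1)^2\le D(f_0,f_1)^2+3\int_R\big(\beta(j^1f_0)^2+|j^1f_0|^2+|j^1f_1|^2\big)\,dx .
\]
The volume of $R$ is arbitrarily small, which proves~\eqref{eq:twist}.
\end{proof}

\subsection{Elastic metrics and the Wasserstein-Fisher-Rao distance}
Formula~\eqref{eq:elastic} defines a first order metric for all $m$ and $n$. For a tangent vector $(v,B)$ at $(y,A)\in J$, let $\tau$ be the oriented image of $A$. Then $E:\tau\to\tau$ and $N:\tau\to\tau^\perp$ are the components of $BA^{-1}$, and all norms are Frobenius norms. We assume that $w_2>0$. We give $\Gr$ the Riemannian metric defined by the Frobenius norm on $T_\tau\Gr=\operatorname{Hom}(\tau,\tau^\perp)$, which for hypersurfaces is that of the unit sphere. On $X=\R^n\times\Gr$ we set
\[
\varrho\big((y,\tau),(y',\tau')\big)^2=\frac{w_0|y-y'|^2+w_3\,d_{\Gr}(\tau,\tau')^2}{4w_2}.
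\]

\begin{theorem}\label{thm:elastic}
Let $f_0$ and $f_1$ lie in the same path component of $\cE(M)$. For the metric $G^w$ we have
\[
\dist_\cS([f_0],[f_1])\geq2\sqrt{w_2}\,\WFR_\varrho(\mu_{f_0},\mu_{f_1}),
\]
with equality if $\partial M\neq\emptyset$. In particular, for surfaces with boundary in $\R^3$ and $w=(0,w_1,\frac14,1,w_4)$, the geodesic shape distance equals the SRNF shape distance $\WFR(\nu_{f_0},\nu_{f_1})$, for all $w_1,w_4\geq0$.
\end{theorem}

\begin{proof}
By~\eqref{eq:mink} and Theorems~\ref{thm:local} and~\ref{thm:geo}, we only have to compute $c_d$. Consider a curve $(y,A)$ in $J$, and put $p=(y,\tau)$, $\alpha=a(y,A)$ and $r=\sqrt\alpha$. Then $\dot\alpha=\alpha\tr E$ and $\dot\tau=N$, so
\[
\fg(\dot y,\dot A)=4w_2\big(\dot r^2+r^2|\dot p|_\varrho^2\big)+\alpha\big(w_1|E^\circ|^2+w_4|E^-|^2\big).
\]
Conversely, every smooth curve $(y,\tau,\alpha)$ with $\alpha>0$ has a lift on which the last term vanishes. To find it, let $\Pi$ be the orthogonal projection onto $\tau$, and solve
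\[
\dot A=\Big(\dot\Pi+\frac{\dot\alpha}{m\alpha}\Big)A,
\]
starting from any lift of the initial point. The identity $\Pi\dot\Pi=\dot\Pi(1-\Pi)$ shows that $(1-\Pi)A$ solves a homogeneous linear equation, so it stays zero. The same identity shows that $\dot\Pi$ maps $\tau$ to $\tau^\perp$. Hence $E=\frac{\dot\alpha}{m\alpha}\id$, and $A$ is the required lift.

It follows that $c_d$ is $2\sqrt{w_2}$ times the length distance of $dr^2+r^2|dp|^2_\varrho$ on $X\times(0,\infty)$. That distance is the cone distance~\eqref{eq:cone}, see~\cite[Section 3.6]{BBI}; a factor of $X$ with weight zero simply drops out. The identity extends to zero masses by continuity. The last statement follows from Lemma~\ref{lem:uot}(b).
\end{proof}

\begin{example}
The $H^1$ metric $\int_M(|h|^2+|dh|^2)\vol_f$ on surfaces has $w=(1,1,\frac12,1,1)$. For surfaces with boundary in $\R^3$, its geodesic shape distance is $\sqrt2\,\WFR_\varrho$ between varifolds, with $\varrho^2=\frac12(|y-y'|^2+\angle(u,u')^2)$. Unbalanced transport between varifolds was proposed as a data attachment term in~\cite{FCVP}. Here it arises as the Riemannian distance itself.
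\end{example}

If $w_0,w_3>0$, the distance separates embedded shapes, because $\mu_f$ determines the oriented image of an embedding $f$. In the next statement, the completion of a pseudometric space means the completion of the associated metric space.

\begin{corollary}\label{cor:completion}
Let $\partial M\ne\emptyset$ and $w_3>0$, and let $\cE_0$ be a path component of $\cE(M)$. The completion of $(\cE_0,\dist_\cS)$ is $\Mp(\R^n\times\Gr)$ if $w_0>0$, and $\Mp(\Gr)$ if $w_0=0$. In both cases the metric is $2\sqrt{w_2}\,\WFR_\varrho$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:LMS} and~\ref{thm:elastic} it suffices to show that the measures $\mu_f$, $f\in\cE_0$, are narrowly dense. Finite sums of measures $\alpha\delta_{(y,\tau)}$ with distinct points $y$ are dense. Each summand is approximated by a stack of many small disjoint discs near $y$ that are parallel to $\tau$. So it is enough to approximate $\mu_e$, where $e$ is an embedding of a finite disjoint union $K$ of discs.

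Place $K$ in the interior of $M$, and extend some element of $\cE_0$ to a collared manifold $M'$ as before. By (T2) and path lifting, $e$ extends to some $f\in\cE(M')$ with $f|_M\in\cE_0$. Let $\phi_t$ be as in the proof of Proposition~\ref{prop:param}. Then $f\circ\phi_1|_M\in\cE_0$, and its varifold differs from $\mu_e$ by a measure of mass $O(\eta)$.
\end{proof}

\begin{corollary}\label{cor:conformal}
Let $\partial M\neq\emptyset$ and $w_1>0$. If a path $F$ has length $\dist_\cS([F_0],[F_1])$, then all $F_t$ induce the same conformal structure on $M$. For example, two annuli of different conformal modulus are never joined by a smooth minimizing path, however close they are.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:elastic} the distance does not change when $w_1$ is replaced by $0$. So the length of $F$ cannot decrease under this change, which forces $E^\circ\equiv0$. The time derivative of the induced metric is then everywhere a multiple of that metric.
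\end{proof}

\subsection{Closed surfaces}
It is natural to ask whether Theorem~\ref{thm:geo}, like Theorem~\ref{thm:local}, holds for every $M$. For $w_0=0$ one might at least expect the constrained WFR distance of~\cite{BCNN}, which accounts for the closure condition on area measures. The answer to both questions is negative.

\begin{theorem}\label{thm:closed}
Let $\partial M=\emptyset$, $w_0\geq0$ and $w_1,\dots,w_4>0$. For every $\Lambda>0$, every path component of $\cE(M)$ contains $f_0,f_1$ with $\nu_{f_0}=\nu_{f_1}$ and
\[
\dist_\cS([f_0],[f_1])>\Lambda\,\WFR_\varrho(\mu_{f_0},\mu_{f_1}).
\]
\end{theorem}

The obstruction is the enclosed volume. Let $f^0,\dots,f^m$ be the first $m+1$ components of $f$, and set
\[
V(f)=\int_Mf^0\,df^1\wedge\dots\wedge df^m,\qquad\cA(f)=\int_M\vol_f,\qquad\kappa=\frac1m+\frac12 .
\]
For $m=2$, the main estimate in the next proof is a form of Wente's inequality~\cite{Wen}.

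\begin{lemma}\label{lem:volume}
Under the assumptions of Theorem~\ref{thm:closed}, the function $V/\cA^\kappa$ is Lipschitz with respect to $\dist_\cS$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the wedge product of the differentials of any $m$ components of $f$. We claim that every smooth function $u$ on $M$ satisfies
\begin{equation}\label{eq:wente}
\Big|\int_Mu\,\zeta\Big|\le C\cA^{1/m}\int_M|du|\vol_f\le C\cA^\kappa\|du\|_{L^2},
\end{equation}
where the norms refer to the induced metric and $C=C(m,n)$. Since $\int_M\zeta=0$, we may assume that $u\geq0$. Then $\int_Mu\,\zeta=\int_0^\infty I(s)\,ds$ with $I(s)=\int_{\{u>s\}}\zeta$, and $|I(s)|\le\cA$.

For a regular value $s$, let $L(s)$ be the $(m-1)$-volume of $\{u=s\}$. The image of this level set is an integral cycle of mass at most $L(s)$. By the isoperimetric inequality~\cite[4.2.10]{Fed}, it bounds a compactly supported current of mass at most $CL(s)^{m/(m-1)}$. As $\zeta$ is the pullback of a constant form, Stokes' theorem gives $|I(s)|\le CL(s)^{m/(m-1)}$. The two bounds together give $|I(s)|\le C\cA^{1/m}L(s)$, and~\eqref{eq:wente} follows from the coarea formula.

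Integration by parts shows that
\[
dV(h)=\sum_{i=0}^m(-1)^i\int_Mh^i\,df^0\wedge\dots\wedge\widehat{df^i}\wedge\dots\wedge df^m .
\]
By~\eqref{eq:wente} we have $|dV(h)|\le C\cA^\kappa\|dh\|_{L^2}$ and $|V|\le C\cA^{\kappa+1/2}$. Also $|d\cA(h)|\le C\cA^{1/2}\|dh\|_{L^2}$. Hence
\[
|d(V/\cA^\kappa)(h)|\le C\|dh\|_{L^2}\le C_w\,G^w_f(h,h)^{1/2}.
\]
Since $V$ and $\cA$ are invariant under $\Gamma(M)$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We modify a flat piece of a surface, in the manner of~\cite{KM}. After a $C^1$-small perturbation and a rigid motion, an element of the given component contains a round flat disc centered at $0$ in the plane spanned by $e_1,\dots,e_m$. Let $\varphi\geq0$ be a small nonzero radial bump function supported inside this disc. Let $f_\pm$ be obtained by replacing the disc with the graph of $\pm\varphi\,e_0$. For small $\varphi$ both lie in the given component.

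The oriented tangent plane and area factor of $f_+$ over $x$ are those of $f_-$ over $-x$. Thus $\nu_{f_+}=\nu_{f_-}$, whereas $|V(f_+)-V(f_-)|=2\int\varphi>0$. Under scaling by $\lambda>0$, the function $V/\cA^\kappa$ is multiplied by $\lambda^{m/2}$. So Lemma~\ref{lem:volume} gives
\[
\dist_\cS([\lambda f_+],[\lambda f_-])\geq c\,\lambda^{m/2}
\]
with $c>0$. On the other hand, matching $x$ with $-x$ on the disc, and fixing the rest, moves a mass $O(\lambda^m)$ over a distance $O(\lambda)$ and changes no masses or tangent planes. Hence $\WFR_\varrho(\mu_{\lambda f_+},\mu_{\lambda f_-})=O(\lambda^{m/2+1})$. It remains to take $\lambda$ small.
\end{proof}

\section{Conclusion}
We have shown that the identity between the SRNF and WFR distances does not depend on the special form of the SRNF. In dimension at least two, locality, invariance and the triangle inequality already force a shape distance to be an unbalanced transport distance.

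For surfaces with boundary the same formula gives the geodesic distance of every first order metric, among immersions and among embeddings. For elastic metrics with $w_1,\dots,w_4>0$, the geodesic shape distance agrees with the WFR formula on a path component if and only if $M$ has a boundary.

\medskip\noindent\textbf{Open Questions and Future Work:}
We do not obtain a formula for the geodesic distance between closed surfaces, only the lower bounds of Theorem~\ref{thm:elastic} and Lemma~\ref{lem:volume}. Any such formula has to take the enclosed volume into account.

A second question concerns metrics of higher order. Theorem~\ref{thm:local} gives a lower bound for their geodesic distance, but the estimates of Lemma~\ref{lem:holes} are limited to first derivatives. On closed surfaces, suitable metrics of order at least three are complete and admit minimizing geodesics~\cite{BMW}. It would be useful to know which second order terms, or which terms along the boundary, restore the dependence of the distance on the shear.

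\end{document}
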